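\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Cap{\mathtt{Cap}}
\def\diam{\mathrm{diam}}
\def\dif{\mathrm{d}}
\def\1{\mathbf{1}}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\cR{\mathcal R}
\def\cE{\mathcal E}

\title{Minkowski sums of random sets via a maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Bai, Chen and Peres which compare hitting probabilities of Minkowski sums, of fractal percolations and of general random sets in $\Z^d$, with Newtonian capacity. The upper bounds come from an $\ell^2$ estimate for one maximal function, and use nothing about a summand beyond its own hitting probabilities.
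\end{abstract}

\section{Introduction}
For many random subsets of $\Z^d$, the chance of meeting a distant target is determined, up to constants, by the distance and by a capacity of the target. For $0<s<d$ put $g_s(y):=(|y|\vee1)^{-s}$, where $|\cdot|$ is the Euclidean norm. The Newtonian capacity with parameter $s$ of a finite set $A\subset\Z^d$ is
\begin{equation}\label{eq:def_cap}
\Cap_s(A):=\Big(\min_\mu\cE_s(\mu)\Big)^{-1},\qquad
\cE_s(\mu):=\sum_{y,z}\mu(y)\mu(z)g_s(y-z),
\end{equation}
with $\mu$ ranging over probability measures on $A$, and $\Cap_s(\emptyset):=0$. For example, if $d\ge3$, $0\in A$ and $|x|\ge2\diam(A)$, a simple random walk visits $x+A$ with probability of order $|x|^{2-d}\Cap_{d-2}(A)$, see \cite[Proposition 6.5.1]{LL}.

Write $A\pm B:=\{y\pm z:y\in A,z\in B\}$. Asselah, Okada, Schapira and Sousi \cite{AOSS} found the corresponding estimate for a Minkowski sum of independent random walk ranges. Bai, Chen and Peres \cite[Theorems 1.1 and 3.2]{BCP} then showed that estimates of this type are always inherited by independent sums. Our purpose is to give a simpler proof of their theorem. As usual, $f\lesssim f'$ means $f\le Cf'$ for a constant $C$, and $\asymp$ means that both $\lesssim$ and $\gtrsim$ hold.

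\begin{theorem}[Bai, Chen and Peres]\label{thm:general}
Let $d,k\ge1$ and $\alpha_1,\beta_1,\dots,\alpha_k,\beta_k\in(0,d)$, with
\[
\gamma:=\alpha_1+\dots+\alpha_k-(k-1)d>0,\qquad
\delta:=\beta_1+\dots+\beta_k-(k-1)d>0.
\]
Let $\cR_1,\dots,\cR_k\subset\Z^d$ be independent random sets such that
\begin{equation}\label{eq:hyp}
\PP(\cR_i\cap(x+A)\ne\emptyset)\asymp|x|^{-\beta_i}\Cap_{\alpha_i}(A),\qquad i=1,\dots,k,
\end{equation}
for all finite $A\ni0$ and all $x\ne0$ with $|x|\ge2\diam(A)$. Then
\[
\PP((\cR_1+\dots+\cR_k)\cap(x+A)\ne\emptyset)\asymp|x|^{-\delta}\Cap_\gamma(A)
\]
for all finite $A\ni0$ and all $x\neq0$ with
\begin{equation}\label{eq:range}
|x|\ge2\diam(A)+\max_{1\le i\le k}\1_{\alpha_i\le\beta_i}
\Big(\diam(A)^{d-\alpha_i}\log(\diam(A)+1)\Big)^{\frac1{d-\beta_i}}.
\end{equation}
The constants depend only on $d,k,(\alpha_i),(\beta_i)$ and the constants in \eqref{eq:hyp}.
\end{theorem}

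The model example of such a random set is fractal percolation.

\begin{definition}
Let $n\ge1$ and $\Delta_n:=[-2^{n-1},2^{n-1})^d\cap\Z^d$. For each $0\le j\le n$, partition $\Delta_n$ into cubes of side $2^j$, called dyadic cubes. Declare the dyadic cubes other than $\Delta_n$ open independently with probability $p$. The fractal percolation $Q_d(p;n)$ consists of those $y\in\Delta_n$ for which all $n$ such cubes containing $y$ are open.
\end{definition}

We use one classical fact about it, due to Lyons \cite{Lyons} and Peres \cite[Section 4]{Peres}: for $0<\alpha<d$, $n\ge1$ and every $E\subset\Z^d$,
\begin{equation}\label{eq:FP}
\PP(Q_d(2^{-\alpha};n)\cap E\ne\emptyset)\lesssim2^{-\alpha n}\Cap_\alpha(E\cap\Delta_n),
\end{equation}
with a constant depending only on $d,\alpha$. This is an input in \cite{BCP} as well, and its standard proof is recalled in Section \ref{sec:FP}.

Most of the work in \cite{BCP} goes into the following result \cite[Theorem 1.5]{BCP}, which we also reprove.

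\begin{theorem}[Bai, Chen and Peres]\label{thm:fractal}
Let $d\ge1$ and $p,q\in(2^{-d},1)$, with $\beta:=-\log_2(2^dpq)>0$. Let $1\le m\le n$, and let $Q_d(p;m)$ and $\widehat Q_d(q;n)$ be independent fractal percolations. For every nonempty $A\subset\Delta_n$,
\[
(2^dp)^m\lesssim
\frac{\PP((Q_d(p;m)+\widehat Q_d(q;n))\cap A\ne\emptyset)}{q^n\Cap_\beta(A)}
\lesssim(2^dp)^{m\vee\log_2\diam(A)}.
\]
The constants depend only on $d,p,q$.
\end{theorem}

In both theorems the difficulty lies in the upper bound. We obtain both upper bounds from the next inequality, which removes one summand at the price of changing the parameter of the capacity. Let $B_r:=\{y\in\Z^d:|y|\le r\}$.

\begin{theorem}\label{thm:key}
Let $\alpha,b\in(0,d)$ with $a:=\alpha+b-d>0$. Let $r\ge1$, $\theta>0$, and let $\cR\subset B_r$ be a random set such that
\begin{equation}\label{eq:thin}
\PP(\cR\cap E\ne\emptyset)\le\theta r^{-\alpha}\Cap_\alpha(E)\quad\text{for all finite }E\subset\Z^d.
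\end{equation}
Then for every finite $A\subset\Z^d$,
\[
\EE[\Cap_b(A-\cR)]\lesssim\theta\,(r\vee\diam(A))^{d-\alpha}\,\Cap_a(A).
\]
The constant depends only on $d,\alpha,b$.
\end{theorem}

The idea is as follows. One bounds $\Cap_b$ of a set from above by exhibiting a function with small $\ell^2$ norm whose potential is large on the set. If the potential of $u$ is large on $A$, then the potential of the maximal function
\[
u^*(z):=\max_{w\in\cR}u(z+w)
\]
is large on $A-\cR$. Moreover, $u^*(z)>t$ says exactly that $\cR$ meets the deterministic set $\{u>t\}-z$. So $\EE\|u^*\|_2^2$ is controlled by \eqref{eq:thin}.

\begin{remark}
For fractal percolation, Theorem \ref{thm:key} corresponds to one half of \cite[Corollary 1.8]{BCP}, which is deduced there from Theorem \ref{thm:fractal}. The proof of Theorem \ref{thm:fractal} in \cite{BCP} encodes the two percolations as Markov chains, applies the theorem of Fitzsimmons and Salisbury \cite{FS} on pairs of chains in the form given by Lyons, Peres and Schramm \cite{LPS}, and compares an energy on a product of two trees with the Newtonian energy by counting quadruples of vertices. The direct proof of Theorem \ref{thm:key}, which is our contribution, makes all three steps unnecessary.
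\end{remark}

The analytic tools behind this proof are old. Lemma \ref{lem:strong} is a lattice version of the capacitary strong type inequality of Maz'ya, Adams, Dahlberg and Hansson, and we include the known proof by superposition of equilibrium measures, see \cite{Hansson} and \cite[Section 7.1]{AH}. Nagel, Rudin and Shapiro \cite{NRS} used that inequality to bound tangential maximal functions of potentials; our estimate of $u^*$ follows the same scheme, with a random set in place of an approach region. Lemma \ref{lem:volume} is akin to the bounds of Aikawa and Borichev \cite{AB} on the volume of an enlarged set. Moving a maximal operator inside a convolution is also a familiar device, see Adams \cite{Adams}. On the probabilistic side, maximal inequalities for multiparameter martingales underlie the hitting estimates of Khoshnevisan and Shi \cite{KS}. Recently Ishak \cite{Ishak} estimated expected capacities of sausages of simple and branching random walks, and hitting probabilities of their sums, using \cite{AOSS} and decompositions specific to these processes. Our lower bounds, and the summation over scales in Section \ref{sec:general}, are streamlined versions of the arguments in \cite{BCP}.

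Section \ref{sec:main} contains the proofs of Theorems \ref{thm:fractal} and \ref{thm:key}:
\begin{itemize}
\item Section \ref{sec:equilibrium} recalls equilibrium measures.
\item Section \ref{sec:lower} gives the lower bound, for any number of fractal percolations.
\item Section \ref{sec:two} proves the two inequalities needed to estimate $u^*$.
\item Section \ref{sec:upper} combines them into Theorem \ref{thm:key} and the upper bound.
\end{itemize}
Theorem \ref{thm:general} is deduced in Section \ref{sec:general}, and Section \ref{sec:FP} is a remark on \eqref{eq:FP}.

\section{Proof of Theorems \ref{thm:fractal} and \ref{thm:key}}\label{sec:main}

A measure is a finitely supported function $\nu:\Z^d\to[0,\infty)$, and $|\nu|$ is its total mass. We write $*$ for convolution on $\Z^d$ and $\langle\cdot,\cdot\rangle$ for the scalar product of $\ell^2(\Z^d)$, so that $\cE_s(\nu)=\langle g_s*\nu,\nu\rangle$.

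\subsection{Equilibrium measures}\label{sec:equilibrium}
Let $0<s<d$. By \eqref{eq:def_cap}, capacity is monotone and translation invariant, and for every nonempty finite $E$ and every measure $\nu$ on $E$,
\begin{equation}\label{eq:basic}
1\le\Cap_s(E)\le(\diam(E)\vee1)^s,\qquad|\nu|^2\le\Cap_s(E)\,\cE_s(\nu).
\end{equation}
We also have the usual estimates
\begin{equation}\label{eq:conv}
\sum_{y\in B_r}g_s(y)\lesssim r^{d-s}\quad(r\ge1),\qquad
g_s*g_{s'}\lesssim g_{s+s'-d}\quad(s,s'<d<s+s').
\end{equation}
To see the second, let $\rho=|y|\vee1$ and consider $\sum_zg_s(z)g_{s'}(y-z)$. The terms with $|z|>2\rho$ are $\lesssim|z|^{-s-s'}$. The others are $\lesssim\rho^{-s}g_{s'}(y-z)+\rho^{-s'}g_s(z)$, since $|z|\vee|y-z|\ge|y|/2$. Both groups sum to $\lesssim\rho^{d-s-s'}$. In particular, for every measure $\nu$,
\begin{equation}\label{eq:root}
\|g_{(d+s)/2}*\nu\|_2^2=\langle g_{(d+s)/2}*g_{(d+s)/2}*\nu,\nu\rangle\lesssim\cE_s(\nu).
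\end{equation}

The following lemma is standard.

\begin{lemma}\label{lem:equilibrium}
Every finite $E\subset\Z^d$ carries a measure $\mu$, called an $s$-equilibrium measure, such that
\[
|\mu|=\cE_s(\mu)=\Cap_s(E),\qquad g_s*\mu\ge1\text{ on }E,\qquad g_s*\mu\le2^s\text{ on }\Z^d.
\]
\end{lemma}
\begin{proof}
For $E=\emptyset$ take $\mu=0$. Otherwise let $\pi$ be a minimizer in \eqref{eq:def_cap} and $\mu:=\pi/\cE_s(\pi)$. For $y\in E$, differentiating $\cE_s((1-\varepsilon)\pi+\varepsilon\1_{\{y\}})$ at $\varepsilon=0$ gives $g_s*\mu(y)\ge1$. As $\langle g_s*\mu,\pi\rangle=1$, equality holds on the support of $\mu$. Given $y\in\Z^d$, let $y'$ be a nearest point of this support. Then $|y'-z|\le2|y-z|$ for all $z$ in the support, so $g_s*\mu(y)\le2^sg_s*\mu(y')=2^s$.
\end{proof}

\subsection{Lower bound of Theorem \ref{thm:fractal}}\label{sec:lower}
For $y,z\in\Delta_n$, let $2^{\ell(y,z)}$ be the side of the smallest dyadic cube containing both. Since $|y-z|\vee1\le\sqrt d\,2^{\ell(y,z)}$,
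\begin{equation}\label{eq:two_point}
\PP(y,z\in Q_d(2^{-\alpha};n))=2^{-\alpha(n+\ell(y,z))}\lesssim2^{-\alpha n}g_\alpha(y-z).
\end{equation}

\begin{lemma}\label{lem:lower}
Let $\alpha_1,\dots,\alpha_k\in(0,d)$ with $\gamma:=\sum_i\alpha_i-(k-1)d>0$. Let $Q_i=Q_d(2^{-\alpha_i};n_i)$ be independent, where $1\le n_i\le n_1$. For every nonempty $A\subset\Delta_{n_1}$,
\[
\PP((Q_1+\dots+Q_k)\cap A\ne\emptyset)\gtrsim
2^{-\alpha_1n_1}\prod_{i=2}^k2^{(d-\alpha_i)n_i}\cdot\Cap_\gamma(A).
\]
The constant depends only on $d,k,(\alpha_i)$.
\end{lemma}
\begin{proof}
Let $\mu$ be a $\gamma$-equilibrium measure of $A$, let $\kappa:=\prod_i2^{-\alpha_in_i}$, and put
\[
Z:=\sum_{y_1\in Q_1,\dots,y_k\in Q_k}\mu(y_1+\dots+y_k),
\quad\text{so that}\quad
\EE Z=\kappa\sum_{y_i\in\Delta_{n_i}}\mu(y_1+\dots+y_k).
\]
By \eqref{eq:conv} and Lemma \ref{lem:equilibrium}, $g_{\alpha_1}*\dots*g_{\alpha_k}*\mu\lesssim g_\gamma*\mu\lesssim1$. Hence, by \eqref{eq:two_point},
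\[
\EE Z^2\lesssim\kappa\sum_{y_i\in\Delta_{n_i}}\mu(y_1+\dots+y_k)\,
(g_{\alpha_1}*\dots*g_{\alpha_k}*\mu)(y_1+\dots+y_k)\lesssim\EE Z,
\]
and $\PP(Z>0)\ge(\EE Z)^2/\EE Z^2\gtrsim\EE Z$.

If $z\in\Delta_{n_1}$, then $z-y\in\Delta_{n_1}$ for each of the $2^{d(n_i-1)}$ points $y\in\Delta_{n_i}$ whose negative coordinates are in the same positions as those of $z$. Choosing $y_2,\dots,y_k$ in turn, we see that each point of $A$ has at least $\prod_{i\ge2}2^{d(n_i-1)}$ representations as $y_1+\dots+y_k$. Thus $\EE Z\gtrsim\kappa|\mu|\prod_{i\ge2}2^{dn_i}$, as required.
\end{proof}

The lower bound of Theorem \ref{thm:fractal} is the case $k=2$, $(2^{-\alpha_1},n_1)=(q,n)$, $(2^{-\alpha_2},n_2)=(p,m)$.

\subsection{Level sets and volumes}\label{sec:two}
Both lemmas of this section are proved by adding up equilibrium measures and bounding the energy of the sum.

\begin{lemma}\label{lem:strong}
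Let $0<s<d$, and let $f,h\ge0$ be finitely supported, with $h\le g_{(d+s)/2}$. Then, with a constant depending only on $d,s$,
\[
\int_0^\infty\Cap_s(\{h*f>t\})\,t\,\dif t\lesssim\|f\|_2^2.
\]
\end{lemma}
\begin{proof}
Call the integral $I$; it is finite because $h*f$ is finitely supported. Fix an $s$-equilibrium measure for each of the finitely many level sets, let $\mu_t$ be that of $\{h*f>t\}$, and put $\nu:=\int_0^\infty\mu_t\,\dif t$. Since $g_s*\mu_\tau\le2^s$,
\[
\cE_s(\nu)=2\int_0^\infty\!\!\int_0^t\langle g_s*\mu_\tau,\mu_t\rangle\,\dif\tau\,\dif t
\le2^{s+1}\int_0^\infty t|\mu_t|\,\dif t=2^{s+1}I.
\]
Since $h*f>t$ on the support of $\mu_t$, the Cauchy--Schwarz inequality and \eqref{eq:root} give
\[
I\le\langle h*f,\nu\rangle\le\langle f,g_{(d+s)/2}*\nu\rangle
\lesssim\|f\|_2\,\cE_s(\nu)^{1/2}\lesssim\|f\|_2\,I^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:volume}
Let $\cR$ be as in Theorem \ref{thm:key}. For every finite $E\subset\Z^d$, with a constant depending only on $d,\alpha$,
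\[
\EE[\#(E-\cR)]\lesssim\theta\,(r\vee\diam(E))^{d-\alpha}\,\Cap_\alpha(E).
\]
\end{lemma}
\begin{proof}
For $z\in E+B_r$, let $\nu_z$ be an $\alpha$-equilibrium measure of $E\cap(z+B_r)$, and let $\nu:=\sum_z\nu_z$. By \eqref{eq:thin},
\[
\EE[\#(E-\cR)]=\sum_{z\in E+B_r}\PP\big(\cR\cap(E-z)\cap B_r\ne\emptyset\big)\le\theta r^{-\alpha}|\nu|.
\]
For all $y$ we have $g_\alpha*\nu_z(y)\lesssim r^\alpha g_\alpha(y-z)$. Indeed, for $|y-z|\le2r$ this follows from $g_\alpha*\nu_z\le2^\alpha$. For $|y-z|>2r$, the measure $\nu_z$ has mass at most $(2r)^\alpha$ and lies at distance at least $|y-z|/2$ from $y$.

Let $L:=r\vee\diam(E)$. If $y\in E$, every $z\in E+B_r$ is within distance $2L$ of $y$, so summing over $z$ yields $g_\alpha*\nu(y)\lesssim r^\alpha L^{d-\alpha}$. Therefore $\cE_\alpha(\nu)\lesssim r^\alpha L^{d-\alpha}|\nu|$, and \eqref{eq:basic} gives $|\nu|\lesssim r^\alpha L^{d-\alpha}\Cap_\alpha(E)$.
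\end{proof}

\subsection{Theorem \ref{thm:key} and the upper bound of Theorem \ref{thm:fractal}}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:key}]
We may assume $A\ne\emptyset$. Let $L:=r\vee\diam(A)$ and $h_s:=g_{(d+s)/2}\1_{B_{3L}}$. A point $y\in B_L$ with $\rho:=|y|\vee1$ can be written in $\gtrsim\rho^{2d}$ ways as a sum of three points of $B_{3\rho}$, by choosing the first two freely in $B_\rho$. As $b+\alpha=a+d$, it follows that
\begin{equation}\label{eq:triple}
h_b*h_\alpha*h_a(y)\gtrsim\rho^{2d-(3d+b+\alpha+a)/2}=g_a(y),\qquad y\in B_L.
\end{equation}
Let $\mu$ be an $a$-equilibrium measure of $A$, and define the finitely supported functions
\[
f:=h_a*\mu,\qquad u:=h_\alpha*f,\qquad u^*(z):=\max_{w\in\cR}u(z+w),
\]
with $u^*=0$ if $\cR$ is empty. Only $u^*$ is random. By \eqref{eq:root}, $\|f\|_2^2\lesssim\Cap_a(A)$.

For $y\in A$ and $w\in\cR$, the inequality $u^*(\cdot-w)\ge u$ and \eqref{eq:triple} give
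\[
h_b*u^*(y-w)\ge h_b*u(y)\ge c\,g_a*\mu(y)\ge c,
\]
where $c=c(d,\alpha,b)>0$. So $A-\cR\subset\{h_b*u^*>t\}$ for all $t<c$, and Lemma \ref{lem:strong} with $s=b$ shows that
\[
\Cap_b(A-\cR)\lesssim\|u^*\|_2^2.
\]

For $t>0$ we have $\{u^*>t\}=\{u>t\}-\cR$, and the set $\{u>t\}\subset A+B_{6L}$ has diameter at most $13L$. By Lemma \ref{lem:volume}, and then Lemma \ref{lem:strong} with $s=\alpha$,
\begin{align*}
\EE\|u^*\|_2^2
&=2\int_0^\infty\EE[\#(\{u>t\}-\cR)]\,t\,\dif t\\
&\lesssim\theta L^{d-\alpha}\int_0^\infty\Cap_\alpha(\{u>t\})\,t\,\dif t
\lesssim\theta L^{d-\alpha}\|f\|_2^2
\lesssim\theta L^{d-\alpha}\Cap_a(A).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fractal}]
Only the upper bound remains. Write $p=2^{-\alpha}$ and $q=2^{-b}$, so that $\beta=\alpha+b-d$. By \eqref{eq:FP}, the set $Q_d(p;m)$ satisfies \eqref{eq:thin} with $r=\sqrt d\,2^m$ and $\theta\asymp1$. Condition on it, apply \eqref{eq:FP} to $\widehat Q_d(q;n)$, and then use Theorem \ref{thm:key}:
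\begin{align*}
\PP((Q_d(p;m)+\widehat Q_d(q;n))\cap A\ne\emptyset)
&\lesssim q^n\,\EE[\Cap_b(A-Q_d(p;m))]\\
&\lesssim q^n(2^m\vee\diam(A))^{d-\alpha}\Cap_\beta(A).
\end{align*}
This is the claim, because $2^{d-\alpha}=2^dp$.
\end{proof}

\section{Application and a final remark}

\subsection{General random sets, proof of Theorem \ref{thm:general}}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The case $k=1$ is the hypothesis, so let $k\ge2$. By translation invariance of capacity, \eqref{eq:hyp} says that for finite $E$,
\begin{equation}\label{eq:local}
\PP(\cR_i\cap E\ne\emptyset)\asymp|y|^{-\beta_i}\Cap_{\alpha_i}(E)
\quad\text{if }y\in E\setminus\{0\}\text{ and }|y|\ge2\diam(E).
\end{equation}

\medskip\noindent\emph{Lower bound.}
Choose $n\ge1$ with $|x|<2^n\le2|x|$; then $A\subset B_{|x|/2}\subset\Delta_n$. Put
\[
z_2=\dots=z_k:=(5d\,2^n,0,\dots,0),\qquad z_1:=x-z_2-\dots-z_k.
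\]
Every point of $z_i+\Delta_n$ has norm between $3d\,2^n\ge2\diam(\Delta_n)$ and $6kd\,2^n$. Take fractal percolations $Q_i=Q_d(2^{-\alpha_i};n)$, independent of each other and of $\cR_1,\dots,\cR_k$. By \eqref{eq:local} and \eqref{eq:FP}, for every $E\subset\Z^d$, finite or not,
\[
\PP(\cR_i\cap E\ne\emptyset)
\gtrsim2^{-\beta_in}\Cap_{\alpha_i}(E\cap(z_i+\Delta_n))
\gtrsim2^{(\alpha_i-\beta_i)n}\,\PP((z_i+Q_i)\cap E\ne\emptyset).
\]
A sum of independent sets meets $x+A$ exactly when its $i$-th summand meets $x+A-T$, where $T$ is the sum of the others. Conditioning on $T$, we may therefore replace $\cR_i$ by $z_i+Q_i$, for $i=1,\dots,k$ in turn. Since $\sum_iz_i=x$ and $\sum_i(\alpha_i-\beta_i)=\gamma-\delta$, Lemma \ref{lem:lower} gives
\begin{align*}
\PP((\cR_1+\dots+\cR_k)\cap(x+A)\ne\emptyset)
&\gtrsim2^{(\gamma-\delta)n}\,\PP((Q_1+\dots+Q_k)\cap A\ne\emptyset)\\
&\gtrsim2^{-\delta n}\Cap_\gamma(A)\asymp|x|^{-\delta}\Cap_\gamma(A).
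\end{align*}

\medskip\noindent\emph{Upper bound.}
Let $\Psi_0:=B_1$ and $\Psi_j:=B_{2^j}\setminus B_{2^{j-1}}$ for $j\ge1$. For every finite $E$,
\begin{equation}\label{eq:shell}
\PP(\cR_i\cap\Psi_j\cap E\ne\emptyset)\lesssim2^{-\beta_ij}\Cap_{\alpha_i}(E).
\end{equation}
For $j=0$ this holds because nonempty sets have capacity at least $1$. For $j\ge1$, cut $\Psi_j$ into a bounded number of pieces of diameter at most $2^{j-2}$ and apply \eqref{eq:local} to the part of $E$ in each piece. Thus $\cR_i\cap\Psi_j$ satisfies \eqref{eq:thin} with $\alpha=\alpha_i$, $r=2^j$ and $\theta\asymp2^{(\alpha_i-\beta_i)j}$.

We take a union bound over the shells $\Psi_{j_1},\dots,\Psi_{j_k}$ in which the $k$ summands lie. The statement is invariant under relabelling, so at the cost of a factor $k!$ it suffices to sum over $j_1\ge\dots\ge j_k$. All points of $x+A$ have norm at least $|x|/2$, so only indices with $k2^{j_1}\ge|x|/2$ contribute.

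Fix such indices. Write $D:=\diam(A)$, $S_i:=\cR_i\cap\Psi_{j_i}$, and
\[
A_i:=x+A-S_{i+1}-\dots-S_k,\qquad
\gamma_i:=\alpha_1+\dots+\alpha_i-(i-1)d\in[\gamma,d).
\]
For $i\ge2$ we have $A_{i-1}=A_i-S_i$, where $A_i$ is independent of $S_i$ and has diameter at most $D+2k2^{j_i}$. Theorem \ref{thm:key}, applied conditionally on $A_i$ with $b=\gamma_{i-1}$, gives
\[
\EE[\Cap_{\gamma_{i-1}}(A_{i-1})]\lesssim W_i(j_i)\,\EE[\Cap_{\gamma_i}(A_i)],
\qquad W_i(j):=2^{(\alpha_i-\beta_i)j}(2^j\vee D)^{d-\alpha_i}.
\]
Since $\gamma_1=\alpha_1$, $\gamma_k=\gamma$ and $A_k=x+A$, applying \eqref{eq:shell} to $S_1$ we obtain
\begin{equation}\label{eq:fixed}
\begin{aligned}
\PP((S_1+\dots+S_k)\cap(x+A)\ne\emptyset)
&\lesssim2^{-\beta_1j_1}\EE[\Cap_{\gamma_1}(A_1)]\\
&\lesssim2^{-\beta_1j_1}\prod_{i=2}^kW_i(j_i)\cdot\Cap_\gamma(A).
\end{aligned}
\end{equation}

Next, $\sum_{j\le j_1}W_i(j)\lesssim2^{(d-\beta_i)j_1}$. Indeed, the terms with $2^j\ge D$ equal $2^{(d-\beta_i)j}$. The terms with $2^j<D$ add up to $\lesssim D^{d-\beta_i}$ if $\alpha_i>\beta_i$, and to $\lesssim D^{d-\alpha_i}\log(D+1)$ otherwise. By \eqref{eq:range}, in either case this is $\lesssim|x|^{d-\beta_i}\lesssim2^{(d-\beta_i)j_1}$.

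As $\beta_1-\sum_{i\ge2}(d-\beta_i)=\delta>0$, summing \eqref{eq:fixed} over $j_2,\dots,j_k$ and then over $j_1$ gives
\[
\PP((\cR_1+\dots+\cR_k)\cap(x+A)\ne\emptyset)
\lesssim\sum_{j_1:\,k2^{j_1}\ge|x|/2}2^{-\delta j_1}\Cap_\gamma(A)
\lesssim|x|^{-\delta}\Cap_\gamma(A).\qedhere
\]
\end{proof}

\subsection{Remark on the estimate for one fractal percolation}\label{sec:FP}
The only result quoted in the proofs above is \eqref{eq:FP}. For completeness we recall its proof, which combines the first-hit argument of Benjamini, Pemantle and Peres \cite{BPP} with the comparison of energies of Pemantle and Peres \cite{PP}.

Let $p=2^{-\alpha}$, $Q=Q_d(p;n)$ and $\emptyset\ne E\subset\Delta_n$. Order $\Delta_n$ so that each dyadic cube is an interval, and let $\nu(y)$ be the probability that $y$ is the first point of $Q\cap E$. Then $|\nu|=\PP(Q\cap E\ne\emptyset)$. If $y\le z$, the $\ell(y,z)$ dyadic cubes containing $z$ but not $y$ lie entirely after $y$, so their states are independent of the event that $y$ is first. Hence
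\[
p^n=\PP(z\in Q)=\sum_{y\le z}\nu(y)p^{\ell(y,z)},\qquad z\in E,
\]
and summing against $\nu(z)$ gives $\sum_{y,z}\nu(y)\nu(z)p^{\ell(y,z)}\le2p^n|\nu|$.

For $y,z\in\Delta_n$ we have $g_\alpha(y-z)\lesssim\sum_{j=0}^np^j\1_{\|y-z\|_\infty\le2^j}$. If $\|y-z\|_\infty\le2^j$, then $y$ and $z$ lie in equal or neighbouring dyadic cubes $C,C'$ of side $2^j$. Each cube has fewer than $3^d$ neighbours, and $2\nu(C)\nu(C')\le\nu(C)^2+\nu(C')^2$. Therefore
\[
\cE_\alpha(\nu)\lesssim\sum_{j=0}^np^j\sum_{C\text{ of side }2^j}\nu(C)^2
=\sum_{y,z}\nu(y)\nu(z)\sum_{j=\ell(y,z)}^np^j\lesssim p^n|\nu|.
\]
Now \eqref{eq:basic} gives $|\nu|\lesssim p^n\Cap_\alpha(E)$, which is \eqref{eq:FP}.

\begin{thebibliography}{99}

\bibitem{Adams} D.~R. Adams. Maximal operators and capacity. \emph{Proc. Amer. Math. Soc.} 34 (1972), 152--156.

\bibitem{AH} D.~R. Adams and L.~I. Hedberg. \emph{Function Spaces and Potential Theory}. Springer, 1996.

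\bibitem{AB} H. Aikawa and A.~A. Borichev. Quasiadditivity and measure property of capacity and the tangential boundary behavior of harmonic functions. \emph{Trans. Amer. Math. Soc.} 348 (1996), 1013--1030.

\bibitem{AOSS} A. Asselah, I. Okada, B. Schapira and P. Sousi. Branching random walks and Minkowski sum of random walks. arXiv:2308.12948.

\bibitem{BCP} T. Bai, X. Chen and Y. Peres. Minkowski sum of fractal percolation and random sets. arXiv:2412.16415.

\bibitem{BPP} I. Benjamini, R. Pemantle and Y. Peres. Martin capacity for Markov chains. \emph{Ann. Probab.} 23 (1995), 1332--1346.

\bibitem{FS} P.~J. Fitzsimmons and T.~S. Salisbury. Capacity and energy for multiparameter Markov processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 25 (1989), 325--350.

\bibitem{Hansson} K. Hansson. Imbedding theorems of Sobolev type in potential theory. \emph{Math. Scand.} 45 (1979), 77--102.

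\bibitem{Ishak} J. Ishak. Capacities and hitting times for simple and (critical) branching random walk sausages. arXiv:2610.12160.

\bibitem{KS} D. Khoshnevisan and Z. Shi. Brownian sheet and capacity. \emph{Ann. Probab.} 27 (1999), 1135--1159.

\bibitem{LL} G.~F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{Lyons} R. Lyons. Random walks, capacity and percolation on trees. \emph{Ann. Probab.} 20 (1992), 2043--2088.

\bibitem{LPS} R. Lyons, Y. Peres and O. Schramm. Markov chain intersections and the loop-erased walk. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 39 (2003), 779--791.

\bibitem{NRS} A. Nagel, W. Rudin and J.~H. Shapiro. Tangential boundary behavior of functions in Dirichlet-type spaces. \emph{Ann. of Math.} 116 (1982), 331--360.

\bibitem{PP} R. Pemantle and Y. Peres. Galton--Watson trees with the same mean have the same polar sets. \emph{Ann. Probab.} 23 (1995), 1102--1124.

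\bibitem{Peres} Y. Peres. Intersection-equivalence of Brownian paths and certain branching processes. \emph{Comm. Math. Phys.} 177 (1996), 417--434.

\end{thebibliography}
\end{document}
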